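\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Interleaved pairs and the Conley index]{Interleaved pairs and the
Conley index for discrete multivalued dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batko and Mrozek proved that every isolating neighbourhood of a discrete
multivalued dynamical system contains a weak index pair, and that the resulting
Conley index depends only on the invariant set. We give short proofs of both
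statements. The pair is built from finitely many images of compact sets. Two
pairs are compared by iterating one shrinking operation, which turns them into
two interleaved sequences.
\end{abstract}

\maketitle

\section{Introduction}

Multivalued maps arise whenever a dynamical system is known only through
numerical enclosures or finitely many samples. Their Conley index was introduced
by Kaczynski and Mrozek \cite{KM95} under a strong isolation condition; see also
\cite{K99,S05}. Batko and Mrozek \cite{BM16} replaced that condition by the
classical one,
\[
\Inv N\subset\Int N .
\]
Their main result is that the index remains well defined. It has two parts: weak
index pairs exist \cite[Theorem 4.12]{BM16}, and the index depends neither on
the pair nor on the isolating neighbourhood \cite[Theorem 6.4]{BM16}. The later
papers \cite{B17,BMMP20,B22} build on this result, and we know of no other proof
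of it in this generality.

Let us recall how that proof goes. Existence is derived from three lemmas of
\cite{KM95} on infinite forward orbits and on the positive and negative
invariant parts of $N$. Independence takes seven lemmas on weak index pairs and
five steps. Two pairs are first made nested by intersecting them. Nested pairs
are reduced to pairs with a common component, and these are joined by a chain of
intermediate pairs. Every auxiliary pair has to be shown to be a weak index pair.

The purpose of this note is to prove both parts (Theorems~\ref{thm:existence}
and~\ref{thm:main}) without these reductions. We use the single operation
\begin{equation}\label{eq:Phi}
\Phi(P_1,P_2):=\bigl(F(P_1)\cap N,\ (F(P_2)\cap N)\cup(F(P_1)\cap\bd N)\bigr).
\end{equation}
In general $\Phi(P)$ is not a weak index pair, but it has an index map and
yields the same index as $P$. The key observation (Lemma~\ref{lm:interleave}) is
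that any two weak index pairs in $N$ satisfy
\[
\Phi^n(P)\subset Q\quad\text{and}\quad\Phi^n(Q)\subset P
\]
for some $n$, so that their indices agree for formal reasons. Both this
observation and the existence of pairs come from one elementary fact: the
midpoint of a long solution in $N$ is close to $\Inv N$. No lemma of
\cite{KM95} or \cite{BM16} is used. From algebraic topology we need only strong
excision and the Vietoris--Begle theorem, which already enter the definition of
the index.

Several ingredients are borrowed. The fact about midpoints is standard. For
single-valued maps it underlies the explicit comparison maps between quotient
spaces in \cite{RS88,Sz95,Mo21}. Here it produces inclusions instead, so there
are no quotients, no continuity checks and no homomorphisms induced by iterates
of $F$. The closest precursor of $\Phi$ is the operation
$P_i\cup(F(Q_i)\cap N)$ of \cite[Lemma 5.6]{BM16}, which is applied there to
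nested pairs with a common component, following \cite{M90,KM95}. The algebra in
Lemma~\ref{lm:link} is Mrozek's argument on linked endomorphisms \cite{M90}. Our
change of the isolating neighbourhood follows Step 5 of
\cite[Theorem 6.4]{BM16}, and our construction of a pair is a finite version of
the one in \cite{KM95,BM16}. Index maps for pairs more general than weak index
pairs occur in \cite{B22}, and index pairs for closed relations are also studied
in \cite{A23}.

The note is arranged as follows. Section 2 shows $\Phi$ at work in an example,
and Section 3 fixes notation and the standard tools. Weak index pairs are
constructed in Section 4 and interleaved in Section 5. In Section 6 we prove
that the index is well defined. Section 7 returns to the example.

\section{Shrinking a pair: a motivating example}\label{sec:motivation}

On $X:=\R\times[-3,3]$ consider $F(x,y):=\{2x\}\times[-1,1]$. The square
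$N:=[-2,2]^2$ isolates $S:=\{0\}\times[-1,1]$. Put
\[
P^{a,b}:=\bigl([-2,2]\times[-b,b],\ \{x\mid a\le|x|\le2\}\times[-b,b]\bigr).
\]
For $0<a\le2$ and $1<b<2$ this is a weak index pair in $N$ (see
Definition~\ref{df:wip}). Two such pairs need not be nested. However,
\[
\Phi^n(P^{a,b})=P^{\min(2^na,\,2),\,1}\qquad\text{for }n\ge1,
\]
so after finitely many steps each of them is carried into all the others. Note
that $[-2,2]\times[-1,1]$ is not a neighbourhood of $S$. Thus $\Phi$ leaves the
class of weak index pairs at the first step. This is why we work with the larger
class of admissible pairs defined below.

\section{Preliminaries}

Throughout, $X$ is a Hausdorff space and $F:X\to\mathcal P(X)$ is upper
semicontinuous with compact values, for instance the generator of a discrete
multivalued dynamical system. Such a map has a closed graph and takes compact
sets to compact sets. A \emph{solution in} $N\subset X$ is a sequence $(x_k)$ in
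$N$, indexed by an interval of integers, with $x_{k+1}\in F(x_k)$. The set
$\Inv N$ consists of all terms of the solutions in $N$ indexed by $\Z$. If $N$
is compact and $S:=\Inv N\subset\Int N$, then $S$ is an \emph{isolated invariant
set} and $N$ is an \emph{isolating neighbourhood} of $S$.

For a compact set $N$ and $A\subset N$ we write
\[
F_N(A):=F(A)\cap N,\qquad F_N^{-1}(A):=\{x\in N\mid F(x)\cap A\neq\emptyset\}.
\]
The iterates of these operations are $F_N^k$ and $F_N^{-k}$, with $F_N^0(A)=A$.
They preserve compactness, because the graph of $F$ meets $N\times N$ in a
compact set. A \emph{pair} $P=(P_1,P_2)$ always satisfies $P_2\subset P_1$.
Inclusions, images and preimages of pairs are understood componentwise.

Let $H^*$ be Alexander--Spanier cohomology. For pairs $A\subset B$ let
$\rho_{A,B}:H^*(B)\to H^*(A)$ be induced by the inclusion. We use \emph{strong
excision} \cite[Theorem 6.6.5]{Sp66} in the following form: if $A\subset B$ are
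pairs of closed subsets of a paracompact Hausdorff space and
$A_1\setminus A_2=B_1\setminus B_2$, then $\rho_{A,B}$ is an isomorphism.

The map $F$ is \emph{determined by a morphism} (see \cite{G06}) if we are given
continuous maps $p,q:\Gamma\to X$ such that $F(x)=q(p^{-1}(x))$ and $p$ is a
Vietoris map, that is, a proper surjection with acyclic fibres. By the
Vietoris--Begle theorem, $p^*:H^*(A)\to H^*(p^{-1}(A))$ is then an isomorphism
for every compact pair $A$. If $F(A)\subset B$, then $q$ maps $p^{-1}(A)$ into
$B$, and one defines
\[
F^*_{A,B}:=(p^*)^{-1}q^*:H^*(B)\to H^*(A).
\]
Since $p$ and $q$ commute with inclusions, for compact $A'\subset A$ and for
$B\subset B'$ we have
\begin{equation}\label{eq:natF}
F^*_{A',B'}=\rho_{A',A}\,F^*_{A,B}\,\rho_{B,B'}.
\end{equation}

Finally, we recall the \emph{Leray functor} $L$ of \cite{M90}. It is defined on
graded modules $E$ equipped with an endomorphism $e$ of degree zero. The
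morphisms are the graded homomorphisms which intertwine the endomorphisms. The
map $e$ induces an injective endomorphism $\bar e$ of
$\bar E:=E/\bigcup_n\ker e^n$. This restricts to an automorphism of
$\bigcap_n\bar e^{\,n}(\bar E)$, and $L(E,e)$ is that module with that
automorphism. In particular, if $e$ is viewed as a morphism from $(E,e)$ to
itself, then $L(e)$ is an isomorphism.

\section{Construction of a weak index pair}

In this section and the next, $N$ is a fixed isolating neighbourhood and
$S:=\Inv N$.

\begin{df}[{cf. \cite[Definition 4.7]{BM16}}]\label{df:wip}
A \emph{weak index pair} in $N$ is a pair $P$ of compact subsets of $N$ such that
\begin{itemize}
\item[(a)] $F_N(P)\subset P$,
\item[(b)] $P_1\cap\cl(F(P_1)\setminus P_1)\subset P_2$,
\item[(c)] $S\subset\Int(P_1\setminus P_2)$,
\item[(d)] $P_1\setminus P_2\subset\Int N$, or equivalently
$P_1\cap\bd N\subset P_2$.
\end{itemize}
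A pair of compact subsets of $N$ which satisfies (a) and (d) will be called
\emph{admissible}.
\end{df}

As noticed in \cite[Lemma 4.1]{B22}, condition (b) holds for every admissible
pair. Indeed, by (a) the set $F(P_1)\setminus P_1$ misses $N$, so its closure
misses $\Int N$, and (d) applies. Hence the weak index pairs are exactly the
admissible pairs satisfying (c).

\begin{lm}\label{lm:mid}
For every open set $W\supset S$ there is an $m\ge1$ such that $x_m\in W$ for
every solution $(x_0,\dots,x_{2m})$ in $N$.
\end{lm}

\begin{proof}
The sets
\[
\{x\in N^{\Z}\mid x_0\notin W\text{ and }x_{k+1}\in F(x_k)
\text{ for }-m\le k<m\},\qquad m\ge1,
\]
are closed in the compact space $N^{\Z}$. They decrease, and their intersection
is empty because $S\subset W$. So one of them is empty.
\end{proof}

\begin{thm}\label{thm:existence}
If $W$ is any neighbourhood of $S$, then $N$ contains a weak index pair $P$ with
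$P_1\setminus P_2\subset W$.
\end{thm}

\begin{proof}
We may assume that $W$ is open and $W\subset\Int N$. Take $m$ from
Lemma~\ref{lm:mid} and put $A:=F_N^m(N)$ and $B:=F_N^{-m}(N)$. Then
$S\subset A\cap B\subset W$. Since $F_N(A)\subset A$ and $A$ misses
$B\setminus W$, the compact sets $A$ and
$\bigcup_{k=0}^{m-1}F_N^{-k}(B\setminus W)$ are disjoint. Choose a compact
neighbourhood $K$ of $A$ in the space $N$ which misses the second set, and
define compact sets
\[
P_1:=\bigcup_{k=0}^{m-1}F_N^k(K),\qquad
P_2:=\bigcup_{k=0}^{m-1}F_N^k(P_1\setminus W).
\]
From $F_N^m(K)\subset A\subset K$ we get $F_N(P_1)\subset P_1$, and hence
$P_2\subset P_1$. By the choice of $K$, the set $P_1$ misses $B\setminus W$.
This means that $F_N^m(P_1\setminus W)=\emptyset$. Consequently
$F_N(P_2)\subset P_2$, which completes (a), and $F_N^m(P_2)=\emptyset$, which
gives $P_2\cap S=\emptyset$. As $S\subset A\cap\Int N$, the set
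$K\setminus P_2$ is a neighbourhood of $S$ in $X$, and (c) follows. Finally,
$P_1\setminus P_2\subset W\subset\Int N$, which gives (d).
\end{proof}

\section{Properties of admissible pairs}

In the present notation the operation \eqref{eq:Phi} reads
\[
\Phi(P)=\bigl(F_N(P_1),\ F_N(P_2)\cup(F_N(P_1)\cap\bd N)\bigr).
\]
Thus $\Phi(P)$ is the smallest pair which contains $F_N(P)$ and satisfies (d).
Clearly $P\subset Q$ implies $\Phi(P)\subset\Phi(Q)$.

\begin{lm}\label{lm:adm}
If $P$ is admissible, then $\Phi(P)\subset P$ and $\Phi(P)$ is admissible.
\end{lm}

\begin{proof}
The pair $P$ contains $F_N(P)$ and satisfies (d), so $\Phi(P)\subset P$. Hence
$F_N(\Phi(P))\subset F_N(P)\subset\Phi(P)$, which is (a). Compactness and (d)
hold by construction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lm}\label{lm:interleave}
If $P$ and $Q$ are weak index pairs in $N$, then $\Phi^n(P)\subset Q$ and
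$\Phi^n(Q)\subset P$ for some $n\ge1$.
\end{lm}

\begin{proof}
Take $m$ from Lemma~\ref{lm:mid} for
$W:=\Int(P_1\setminus P_2)\cap\Int(Q_1\setminus Q_2)$, and let $n:=2m$. By
symmetry it is enough to show that $R:=\Phi^n(P)$ is contained in $Q$.

Let $y\in R_1$. Unwinding the definition of $\Phi$, we find a solution
$(x_0,\dots,x_n)$ in $N$ with $x_0\in P_1$ and $x_n=y$. If $y\in R_2$, the
solution can be chosen so that, in addition,
\begin{equation}\label{eq:touch}
x_0\in P_2\quad\text{or}\quad x_j\in\bd N\ \text{ for some }j.
\end{equation}
Its midpoint $x_m$ lies in $W$, so $x_m\notin P_2$ and $x_m\in Q_1$. Conditions
(a) and (d) now give
\[
x_0,\dots,x_m\in P_1\setminus P_2\subset\Int N
\qquad\text{and}\qquad x_m,\dots,x_n\in Q_1 .
\]
In particular $y\in Q_1$. If $y\in R_2$, then \eqref{eq:touch} can hold only
with $x_j\in\bd N$ for some $j>m$. Then $x_j\in Q_1\cap\bd N\subset Q_2$ by (d),
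and so $y\in Q_2$ by (a).
\end{proof}

\section{Definition of the Conley index}

As in \cite{BM16}, we now assume that $F$ is determined by a given morphism. So
that strong excision applies, we also let $X$ be paracompact, for instance
metrizable. Remark~\ref{rem:general} removes this assumption.

For an admissible pair $Q$ in an isolating neighbourhood $N$ put
\[
T(Q):=T_N(Q):=\bigl(Q_1\cup(X\setminus\Int N),\ Q_2\cup(X\setminus\Int N)\bigr).
\]
By (d) and strong excision, $\rho_{Q,T(Q)}$ is an isomorphism. If $P$ is
admissible and $F_N(P)\subset Q$, then $F(P)\subset T(Q)$. So there is a unique
homomorphism $I_{P,Q}:H^*(Q)\to H^*(P)$ with
\begin{equation}\label{eq:I}
I_{P,Q}\,\rho_{Q,T(Q)}=F^*_{P,T(Q)} .
\end{equation}
For admissible pairs $P'\subset P$ and $Q'\supset Q$ we have
\begin{equation}\label{eq:natI}
I_{P',Q'}=\rho_{P',P}\,I_{P,Q}\,\rho_{Q,Q'} .
\end{equation}
Indeed, the right-hand side composed with $\rho_{Q',T(Q')}$ equals
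$\rho_{P',P}\,F^*_{P,T(Q)}\,\rho_{T(Q),T(Q')}$, which is $F^*_{P',T(Q')}$ by
\eqref{eq:natF}.

\begin{df}[{cf. \cite[Definitions 6.2 and 6.3]{BM16}}]
The \emph{index map} of an admissible pair $P$ is $I_P:=I_{P,P}$. We abbreviate
$L(P):=L(H^*(P),I_P)$. The \emph{Conley index} of an isolated invariant set $S$
is $C(S,F):=L(P)$, where $P$ is a weak index pair in an isolating neighbourhood
of $S$.
\end{df}

If $R\subset P$ are admissible, then \eqref{eq:natI} gives
$\rho_{R,P}I_P=I_{R,P}=I_R\rho_{R,P}$. Hence the inclusion induces a morphism
$L(\rho_{R,P}):L(P)\to L(R)$, and this respects compositions of inclusions.

\begin{lm}\label{lm:link}
For every admissible pair $P$ and every $n\ge1$, the inclusion
$\Phi^n(P)\subset P$ induces an isomorphism $L(P)\to L(\Phi^n(P))$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:adm} it suffices to treat $n=1$. Put $R:=\Phi(P)$ and
$\rho:=\rho_{R,P}$. Since $F_N(P)\subset R$, the map $h:=I_{P,R}$ is defined. By
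\eqref{eq:natI},
\[
h\rho=I_P\qquad\text{and}\qquad\rho h=I_R .
\]
Thus $hI_R=h\rho h=I_Ph$, so $L(h)$ is defined. Both $L(h)L(\rho)=L(I_P)$ and
$L(\rho)L(h)=L(I_R)$ are isomorphisms. Hence so is $L(\rho)$.
\end{proof}

We are ready for the main theorem.

\begin{thm}\label{thm:main}
Let $N$ and $M$ be isolating neighbourhoods of the same set $S$, and let $P$ and
$Q$ be weak index pairs in $N$ and $M$, respectively. Then $L(P)\cong L(Q)$.
Thus, up to isomorphism, $C(S,F)$ does not depend on the choices made.
\end{thm}

\begin{proof}
\emph{Step 1.} Assume that $M=N$. Lemma~\ref{lm:interleave} and the monotonicity
of $\Phi$ give inclusions of admissible pairs
\[
P\supset\Phi^n(Q)\supset\Phi^{2n}(P)\supset\Phi^{3n}(Q),
\]
which induce
\[
L(P)\xrightarrow{\ \alpha\ }L(\Phi^n(Q))\xrightarrow{\ \beta\ }
L(\Phi^{2n}(P))\xrightarrow{\ \gamma\ }L(\Phi^{3n}(Q)).
\]
By Lemma~\ref{lm:link}, $\beta\alpha$ and $\gamma\beta$ are isomorphisms. So
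$\beta$ has a right and a left inverse, and is an isomorphism. By the same lemma,
$L(Q)\cong L(\Phi^n(Q))\cong L(\Phi^{2n}(P))\cong L(P)$.

\emph{Step 2.} In general, every solution in $N$ indexed by $\Z$ lies in
$S\subset M$, so $M\cap N$ is also an isolating neighbourhood of $S$. We may
therefore assume that $M\subset N$, and by Step 1 we are free to choose the two
pairs. By Theorem~\ref{thm:existence}, take $P$ in $N$ with
$P_1\setminus P_2\subset\Int M$. Put $Q:=(P_1\cap M,P_2\cap M)$. Then
$F_M(Q)\subset Q$ and $Q_1\setminus Q_2=P_1\setminus P_2$, so $Q$ is a weak
index pair in $M$.

The pair $D:=T_M(Q)$ contains $T_N(P)$. The three pairs $Q\subset P\subset D$
have the same difference of components, so $\rho_{Q,P}$ and $\rho_{P,D}$ are
isomorphisms by strong excision. By \eqref{eq:natF} and \eqref{eq:I},
\[
\rho_{Q,P}\,I_P\,\rho_{P,D}=F^*_{Q,D}=I_Q\,\rho_{Q,P}\,\rho_{P,D}.
\]
Hence $\rho_{Q,P}$ conjugates $I_P$ to $I_Q$, and $L(P)\cong L(Q)$.
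\end{proof}

We also recover the agreement with the earlier index
(cf.\ \cite[Theorem 6.5]{BM16}). The index of \cite{KM95} is the Leray reduction
associated with an \emph{index pair}, that is, a compact pair in $N$ satisfying
(a), (c) and $F(P_1\setminus P_2)\subset N$.

\begin{cor}
If $N$ isolates $S$ strongly, in the sense that $S\cup F(S)\subset\Int N$, then
some weak index pair in $N$ is an index pair. Consequently $C(S,F)$ agrees with
the index of \cite{KM95} whenever the latter is defined.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:existence} to the open set
$W:=\{x\in X\mid F(x)\subset\Int N\}$. By Theorem~\ref{thm:main}, the resulting
pair computes $C(S,F)$.
\end{proof}

\begin{rem}\label{rem:general}
If $X$ is only Hausdorff, fix a compact set $Y\supset N\cup M\cup F(N\cup M)$
and intersect all the pairs $T_N(\cdot)$, $T_M(\cdot)$, $T_{M\cap N}(\cdot)$
with $Y$. Then every pair in this section is compact, strong excision applies,
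and the proofs are unchanged. By \eqref{eq:natF}, the index maps so obtained
still satisfy \eqref{eq:I} with the original pairs $T(\cdot)$. So they are the
index maps of \cite{BM16} whenever those are defined.
\end{rem}

\begin{rem}
We used only that $L$ is a functor for which every $L(e)$ is invertible. The
Szymczak functor \cite{Sz95} has this property too, and isomorphism in its
target category is shift equivalence \cite{FR00}. So the same proof shows that
the maps $I_P$ and $I_Q$ in Theorem~\ref{thm:main} are shift equivalent.
\end{rem}

\section{Example}

Let $F$, $N$ and $S$ be as in Section~\ref{sec:motivation}, with the morphism
given by the two projections of the graph of $F$. The pair $R:=P^{2,1}$ is not a
weak index pair, but $R=\Phi(P^{2,3/2})$. Hence $C(S,F)\cong L(R)$ by
Lemma~\ref{lm:link}. The selector $f(x,y):=(2x,0)$ of $F$ defines a section of
$p$, so $F^*_{R,T(R)}=f^*$. The homotopy $((1+t)x,(1-t)y)$, $t\in[0,1]$, joins
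the inclusion $R\to T(R)$ to $f$ through maps of pairs. Therefore $I_R=\id$, and
$C(S,F)$ is $(\Z,\id)$ in degree one and zero in all other degrees.

\end{document}
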